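\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Estimation in Spin Glasses with Noisy Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inverse temperature of a spin glass on $N$ nodes can be estimated at rate $1/\sqrt N$ from one configuration, provided that the couplings are known exactly. We ask what happens when the couplings are seen only through Gaussian noise of unknown size, so that thermal fluctuations have to be told apart from errors in the Hamiltonian. For Ising spin glasses with independent centered Gaussian couplings on an arbitrary hypergraph, under a boundedness condition on the variances, we show that the rate $1/\sqrt N$ has a sharp threshold. It lies at the point where the quenched free energy per spin separates from the annealed one. Above this inverse temperature, an estimate based on a symmetry of the local fields recovers both the temperature and the noise level at the optimal rate. It runs in polynomial time and has no tuning parameters. Below the threshold, no procedure attains this rate uniformly. For the Edwards--Anderson model, and for other sparse spin glasses, estimation at rate $1/\sqrt N$ is therefore possible at every temperature. For the Sherrington--Kirkpatrick and mixed $p$-spin models the threshold is the spin glass transition, and we prove that in the high-temperature phase even consistent estimation is impossible.
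\end{abstract}

\maketitle

\section{Introduction}

Spin glasses are models of binary variables with random interactions of both signs. Their partition functions are hard to compute, and their low-temperature correlations are complicated. Even so, their temperature is easy to estimate. Chatterjee \cite{chatterjee} proved that Besag's maximum pseudo-likelihood estimate \cite{besag}, computed from a single configuration, is $\sqrt N$-consistent at every temperature for a large class of models with pair interactions. This class includes the Sherrington--Kirkpatrick (SK) model. Mukherjee, Son and Bhattacharya \cite{msb} proved the same for $p$-spin models, and Chen, Sen and Wu \cite{csw} showed that an external field can be estimated along with the temperature. Rates for other interaction structures and for several parameters are given in \cite{bm,dagan,gm,msw}.

These results take the interaction matrix or tensor, or a parametric family containing it, as known. In practice the couplings are measured or programmed, and they carry errors. Analog samplers such as quantum annealers are an example. Their effective temperature is fitted to their output \cite{raymond}, while the Hamiltonian that they realize is a noisy version of the one requested \cite{marshall,vuffray}. It can then be unclear how much of a fitted temperature is due to noise \cite{grattan}. Noise in the couplings and thermal noise both weaken the alignment between the spins and the nominal couplings. The mathematical question is whether one configuration is enough to separate them. We know of no earlier result on this question.

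To formulate it, let $\cE_N$ be a family of non-empty subsets of $[N]=\{1,\dots,N\}$, and attach a variance $t_e>0$ to each $e\in\cE_N$. For $x\in\cC_N:=\{-1,1\}^N$ write $x_e=\prod_{i\in e}x_i$. Let $g=(g_e)_{e\in\cE_N}$ be a standard Gaussian vector. Given $g$, the configuration $X\in\cC_N$ has the law
\begin{equation}\label{model}
\P(X=x\mid g)=\frac{e^{\beta H_N(x)}}{2^NZ_N(\beta,g)},\qquad H_N(x):=\sum_{e\in\cE_N}\sqrt{t_e}\,g_ex_e,
\end{equation}
where $\beta>0$ is the {\it inverse temperature} and $Z_N(\beta,g)=2^{-N}\sum_xe^{\beta H_N(x)}$. The statistician knows the variances $(t_e)$, and observes $X$ together with the {\it noisy couplings}
\begin{equation}\label{noise}
\tilde g=\rho\,g+\sqrt{1-\rho^2}\,z .
\end{equation}
Here $z$ is a standard Gaussian vector independent of $(g,X)$, and $\rho\in(0,1]$ is unknown. We write $\P_{\beta,\rho}$ for the joint law of these variables, so all probabilities below include the randomness of the couplings. Equivalently, $g=\rho\tilde g+\sqrt{1-\rho^2}z'$ with $z'$ a standard Gaussian vector independent of $\tilde g$. Thus \eqref{noise} also describes a system in which an unknown share of the disorder is hidden. The vector $\tilde g$ is standard Gaussian for every $\rho$, so by itself it says nothing about either parameter.

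We show that the answer is governed by the gap $\Delta_N(\beta)=\log\E Z_N-\E\log Z_N$ between the annealed and quenched free energies. When this gap is of order $N$, we construct an estimate of $(\beta,\rho)$ that is $\sqrt N$-consistent (Theorem \ref{thm:upper}). In the other direction, the error of every estimate is at least of order $(1+\Delta_N)^{-1/2}$, with the gap evaluated at any slightly larger inverse temperature (Theorem \ref{thm:lower}). Together the two results locate the threshold for $\sqrt N$-consistency in every model of the form \eqref{model} that satisfies the boundedness condition \eqref{eq:L} below (Corollary \ref{cor:threshold}).

For sparse models the gap is of order $N$ at all temperatures (Corollary \ref{cor:sparse}). For mixed $p$-spin models the threshold is the critical point, and below it two parameters with the same product $\beta\rho$ cannot be distinguished consistently (Theorem \ref{thm:pspin}). In particular, the temperature of the SK model can be recovered from noisy couplings in the spin glass phase, but not in the paramagnetic phase.

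\subsection{Related Work on Measurement Error and Log-Concavity}

For independent observations, regression with noisy covariates is a classical subject, and two ideas from it appear here. Reiers{\o}l \cite{reiersol} showed that a linear relation with Gaussian errors of unknown variance is identifiable precisely when the true covariate is not Gaussian. Stefanski and Carroll \cite{sc} corrected logistic regression by shifting the noisy covariate by a multiple of the response. In our problem the local fields play the role of covariates, but they are dependent, and their law is produced by the Gibbs measure itself. We show that the non-Gaussianity needed for identification is supplied by the free energy gap.

The proofs use the gauge transformation, which goes back to Nishimori \cite{nishimori}, and the fact that the disorder is strongly log-concave once the sampled configuration is fixed. This fact has recently been combined with the Brascamp--Lieb inequality to study free energies \cite{al,boursier,chi}. Lemma \ref{lm:gauge} collects what we need of it, and we claim no novelty for that lemma. The proof of Theorem \ref{thm:pspin} uses the comparison between a spin glass and its planted version that is familiar from spiked tensor detection \cite{chen}.

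\section{Statements of the Main Results}\label{sec:statements}

The estimate and its rate are presented in Section \ref{sec:upper}, the lower bound in Section \ref{sec:lower}, and the examples in Section \ref{sec:applications}. Throughout,
\[
T_N:=\sum_{e\in\cE_N}t_e,\qquad v_i:=\sum_{e\ni i}t_e,\qquad \Delta_N(\beta):=\frac{\beta^2T_N}{2}-\E\log Z_N(\beta,g).
\]
By Jensen's inequality, $0\le\Delta_N(\beta)\le\beta^2T_N/2$. The function $\Delta_N$ is non-decreasing (Lemma \ref{lm:gauge}), and we define the threshold
\begin{equation}\label{eq:threshold}
\beta_*:=\inf\Big\{\beta>0:\ \liminf_{N\to\infty}\frac{\Delta_N(\beta)}{N}>0\Big\}.
\end{equation}
The boundedness condition is that, for some constant $L$,
\begin{equation}\label{eq:L}
\sum_{e\ni i}|e|\,t_e\le L\qquad\text{for all $N$ and all $i\in[N]$}.
\end{equation}
It implies $v_i\le L$ and $T_N\le LN$.

\subsection{The Estimate and Its Rate of Consistency}\label{sec:upper}

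The observed local field at node $i$, and its product with the spin, are
\[
m_i:=\sum_{e\ni i}\sqrt{t_e}\,\tilde g_eX_{e\setminus\{i\}},\qquad W_i:=X_im_i .
\]
If $\rho=1$, the conditional law of $X_i$ given $g$ and the other spins is proportional to $e^{\beta X_im_i}$. Hence the law of $W_i$ becomes symmetric after tilting by $e^{-\beta w}$, which is the identity behind the pseudo-likelihood equation. A version of this symmetry survives the noise. Put
\begin{equation}\label{eq:bc}
b:=\beta\rho,\qquad c:=\beta/\rho .
\end{equation}
We will see that the law of $W_i+(c-b)v_i$ becomes symmetric after tilting by $e^{-cw}$. In other words, the function $\lambda\mapsto e^{-bv_i\lambda-v_i\lambda^2/2}\,\E e^{\lambda W_i}$ is symmetric about $-c$. The estimate searches for the pair $(b,c)$ that makes the empirical version of this function most nearly symmetric.

\begin{defn}\label{defn:estimate}
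Let $n=\lceil\log N\rceil$ and $\Gamma_N=\{0,\frac1n,\frac2n,\dots,1\}$. Define
\begin{align*}
\hat R_N(b',\lambda,s)&:=\frac1N\sum_{i=1}^N\exp\Big\{\lambda W_i+\Big(s-b'\lambda-\frac{\lambda^2}{2}\Big)v_i\Big\},\\
\hat D_N(b',c')&:=\max_{\lambda,s\in\Gamma_N}\big|\hat R_N(b',\lambda-c',s)-\hat R_N(b',-\lambda-c',s)\big|.
\end{align*}
Let $(\hat b,\hat c)$ minimize
\[
\Psi_N(b',c'):=\sqrt N\,\hat D_N(b',c')+b'+c'
\]
over all pairs of positive integer multiples of $N^{-1/2}$, with ties broken by a fixed rule. The estimates of $\beta$ and $\rho$ are $\hat\beta_N:=(\hat b\hat c)^{1/2}$ and $\hat\rho_N:=(\hat b/\hat c)^{1/2}$.
\end{defn}

The variable $s$ separates nodes with different values of $v_i$. The penalty $b'+c'$ guarantees that a minimizer exists, and it removes the need for prior bounds on the parameters.

\begin{thm}\label{thm:upper}
Assume \eqref{eq:L}, and let $\Theta$ be a compact subset of $(\beta_*,\infty)\times(0,1]$. For every $\eta>0$ there is $M<\infty$ such that, for all large $N$,
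\[
\sup_{(\beta,\rho)\in\Theta}\P_{\beta,\rho}\Big(|\hat\beta_N-\beta|+|\hat\rho_N-\rho|>\frac{M}{\sqrt N}\Big)\le\eta .
\]
\end{thm}

The proof is in Section \ref{sec:pfupper}. It has two parts. First, $\hat R_N$ concentrates at rate $1/\sqrt N$ at every temperature. Second, the symmetry determines $(b,c)$ uniquely and stably. The second part is where $\beta>\beta_*$ is used. If $W_i$ were exactly $N(bv_i,v_i)$, the function above would be constant, and every value of $c$ would fit.

\begin{remark}
To compute the estimate, scan the grid in increasing order of $b'+c'$, and stop once $b'+c'$ exceeds the smallest value of $\Psi_N$ found so far. The proof shows that $\min\Psi_N$ is bounded in probability, so the scan visits $O_P(N)$ points. Once the $W_i$ are known, this takes $O_P(N^2\log^2N)$ arithmetic operations and evaluations of the exponential function.
\end{remark}

\subsection{A Lower Bound and the Estimation Threshold}\label{sec:lower}

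The parameters that are hard to tell apart lie on the curves $\beta\rho=b$. The next theorem bounds the precision available along such a curve. It holds for every $N$ and for arbitrary variances.

\begin{thm}\label{thm:lower}
Let $0<b<\beta_1<\beta_2<\beta_3$. There is $\kappa>0$, depending only on these four numbers, such that every estimate $\tilde\beta=\tilde\beta(X,\tilde g)$ satisfies
\[
\sup_{\beta\in[\beta_1,\beta_2]}\P_{\beta,\,b/\beta}\bigg(|\tilde\beta-\beta|\ge\frac{\kappa}{\sqrt{1+\Delta_N(\beta_3)}}\bigg)\ge\frac14 .
\]
\end{thm}

This is proved in Section \ref{sec:pflower}, by showing that the curve has length $O(\sqrt{\Delta_N(\beta_3)})$ in total variation. To combine the two theorems, define the {\it minimax error} over a parameter set $\Theta$ by
\[
\varepsilon_N(\Theta):=\inf\Big\{\varepsilon>0:\ \sup_{(\beta,\rho)\in\Theta}\P_{\beta,\rho}(|\tilde\beta-\beta|\ge\varepsilon)<\tfrac14\ \text{ for some estimate }\tilde\beta\Big\}.
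\]

\begin{cor}\label{cor:threshold}
Assume \eqref{eq:L}, and let $\Theta\subset(0,\infty)\times(0,1]$ be a compact rectangle with non-empty interior.
\begin{enumerate}
\item If $\beta>\beta_*$ throughout $\Theta$, then $\varepsilon_N(\Theta)$ is of exact order $1/\sqrt N$.
\item If $\Theta$ contains a point with $\beta<\beta_*$, then $\limsup_{N\to\infty}\sqrt N\,\varepsilon_N(\Theta)=\infty$.
\end{enumerate}
\end{cor}

\begin{remark}\label{remark:scope}
The threshold comes from not knowing $\rho$. If $\rho$ is known and $\liminf_N T_N/N>0$, a one-dimensional version of the estimate is $\sqrt N$-consistent at every $\beta>0$ (Remark \ref{remark:known}). We make no claim at the point $\beta=\beta_*$ itself. For general variances and $\beta<\beta_*$ we do not determine the best rate. The proofs also use that the couplings are centered and Gaussian, so they do not cover a deterministic external field.
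\end{remark}

\subsection{Applications}\label{sec:applications}

\subsubsection{Spin Glasses on Hypergraphs}

Two simple conditions on the variances bound the threshold.

\begin{cor}\label{cor:sparse}
Assume \eqref{eq:L}.
\begin{enumerate}
\item If $\liminf_N\frac1N\sum_et_e^2>0$, then $\beta_*=0$. Hence $(\hat\beta_N,\hat\rho_N)$ is $\sqrt N$-consistent for all $\beta>0$ and $\rho\in(0,1]$.
\item If $\liminf_NT_N/N\ge a>0$, then $\beta_*\le\sqrt{2\log2/a}$.
\end{enumerate}
\end{cor}

\begin{example}
Part (1) applies to the Edwards--Anderson model, in which $t_e=1$ on the edges of a box in $\mathbb Z^d$. It also applies to unit variances on any hypergraph of bounded degree and bounded edge size with at least a constant multiple of $N$ edges. A third example is the long-range model on a box in $\mathbb Z^d$ with $t_{\{i,j\}}=|i-j|^{-\alpha}$ and $\alpha>d$. Part (2) applies to every $d_N$-regular graph with $t_e=1/d_N$, and gives $\beta_*\le2\sqrt{\log2}$ however fast $d_N$ grows.
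\end{example}

\subsubsection{The Mixed $p$-Spin Model}

Fix a non-zero polynomial $\xi(r)=\sum_{p=2}^P\gamma_p^2r^p$. For each $p$ with $\gamma_p\neq0$, give every $p$-element subset of $[N]$ the variance
\begin{equation}\label{eq:pspin}
t_e=\frac{\gamma_p^2\,p!}{N^{p-1}} .
\end{equation}
Condition \eqref{eq:L} holds with $L=\sum_pp^2\gamma_p^2$. The limit of $\Delta_N(\beta)/N$ exists by the Parisi formula \cite{panchenko}, and $\beta_*$ is the usual critical inverse temperature $\beta_c$ of the model. The SK model is the case $\xi(r)=r^2/2$, that is, $t_e=1/N$ for all pairs. There $\Delta_N(\beta)/N$ tends to zero for $\beta<1$ \cite{alr} and has a positive limit for $\beta>1$ \cite{comets}, so $\beta_c=1$.

For these models the transition is as sharp as it could be.

\begin{thm}\label{thm:pspin}
In the mixed $p$-spin model \eqref{eq:pspin}, the following hold.
\begin{enumerate}
\item For $\beta>\beta_c$ and $\rho\in(0,1]$, the estimate $(\hat\beta_N,\hat\rho_N)$ is $\sqrt N$-consistent.
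\item Let $\beta_1,\beta_2\in(0,\beta_c)$ and $\rho_1,\rho_2\in(0,1]$ satisfy $\beta_1\rho_1=\beta_2\rho_2$. Then no sequence of tests of $(\beta_1,\rho_1)$ against $(\beta_2,\rho_2)$, based on $(X,\tilde g)$, has both error probabilities tending to zero. In particular, no estimate of $\beta$ is consistent on a non-empty open subset of $(0,\beta_c)\times(0,1)$.
\end{enumerate}
\end{thm}

With exact couplings, the temperature of the pure $p$-spin model is estimable at rate $1/\sqrt N$ for every $\beta>0$ \cite{chatterjee,msb}. Theorem \ref{thm:pspin} shows that an unknown noise level, however small, destroys this throughout the high-temperature phase, and leaves the rate intact throughout the low-temperature phase.

\subsection{Organization}

Sections \ref{sec:pfupper} and \ref{sec:pflower} contain the proofs of Theorems \ref{thm:upper} and \ref{thm:lower}. The two corollaries are proved in Section \ref{sec:pfcor}, and Theorem \ref{thm:pspin} in Section \ref{sec:pfpspin}. Appendix \ref{sec:gauge} proves the gauge representation used throughout.

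\section{Proof of Theorem \ref{thm:upper}}\label{sec:pfupper}

We first fix some notation. Let $\tau=(\sqrt{t_e})_{e\in\cE_N}$, so that $|\tau|^2=T_N$, and let $\bar\rho=\sqrt{1-\rho^2}$. Write $\varphi$ for the standard Gaussian density on $\R^{\cE_N}$, and $\langle\cdot\rangle_y$ for the Gibbs average in \eqref{model} with $g$ replaced by $y$. Put $q_e(\beta)=\E\langle x_e\rangle_g^2$. For $y\in\R^{\cE_N}$ and $x\in\cC_N$ let $y\circ x=(y_ex_e)_e$. A change of summation variable gives
\begin{equation}\label{eq:gauge}
Z_N(\beta,y\circ x)=Z_N(\beta,y),\qquad\langle x'_e\rangle_{y\circ x}=x_e\langle x'_e\rangle_y,
\end{equation}
where $x'$ is the configuration being averaged. The function $y\mapsto\log Z_N(\beta,y)$ is convex, and
\begin{equation}\label{eq:gradient}
\frac{\partial}{\partial y_e}\log Z_N(\beta,y)=\beta\tau_e\langle x_e\rangle_y .
\end{equation}
Finally, set $Y=g\circ X$ and $\tilde Y=\tilde g\circ X$. Observing $(X,\tilde g)$ is equivalent to observing $(X,\tilde Y)$.

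\begin{lem}\label{lm:gauge}
Under $\P_{\beta,\rho}$ the following hold.
\begin{enumerate}
\item We have $\tilde Y=\rho Y+\bar\rho\zeta$, where $X,Y,\zeta$ are independent, $X$ is uniform on $\cC_N$, $\zeta$ is standard Gaussian, and $Y$ has the density
\[
p_\beta(y)=\frac{\varphi(y)\,e^{\beta\tau\cdot y}}{Z_N(\beta,y)} .
\]
\item For every $C^1$ function $f$ with finite variance, $\Var f(Y)\le\E|\nabla f(Y)|^2$. The same inequality holds for $\tilde Y$.
\item Let $H=\tau\cdot Y$ and $\bar H=\partial_\beta\log Z_N(\beta,y)|_{y=Y}$. Then
\[
\Delta_N'(\beta)=\beta\sum_et_eq_e(\beta),\qquad\Delta_N''(\beta)=(T_N-\Var H)+\Var\bar H,
\]
and $\Var H\le T_N$. In particular, $\Delta_N$ is convex and non-decreasing on $[0,\infty)$, and $\Delta_N(\beta)\le\beta^2\sum_et_eq_e(\beta)$.
\end{enumerate}
\end{lem}

The theorem follows from three further lemmas. In them, constants may depend on $L$ and $\Theta$, and $(b,c)$ is given by \eqref{eq:bc}. The first lemma describes the law of one local field.

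\begin{lem}\label{lm:transform}
Define the entire function $k_i$ by
\begin{equation}\label{eq:transform}
\E e^{\lambda W_i}=e^{bv_i\lambda+v_i\lambda^2/2}\,k_i(\lambda+c),\qquad\lambda\in\C .
\end{equation}
On the real line, $k_i$ is positive and even, it is non-increasing on $[0,\infty)$, and $|(\log k_i)'|\le bv_i$. Moreover $k_i(c)=1$, and
\begin{equation}\label{eq:nongaussian}
\frac1N\sum_{i=1}^N\big(k_i(c)-k_i(c+1)\big)\ge\frac{b}{\beta^2(1+bL)}\cdot\frac{\Delta_N(\beta)}{N} .
\end{equation}
\end{lem}

The second lemma is the concentration estimate. Write $R_N=\E\hat R_N$.

\begin{lem}\label{lm:concentration}
For every compact $B\subset\R^3$ there is $C<\infty$ such that $\E\sup_B|\hat R_N-R_N|\le C/\sqrt N$, for all $N$ and all $(\beta,\rho)\in\Theta$.
\end{lem}

The third lemma says that the symmetry identifies the parameters. Let $D_N$ be defined as $\hat D_N$ was, with $R_N$ in place of $\hat R_N$.

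\begin{lem}\label{lm:identification}
For every $M<\infty$ there are constants $\kappa,C>0$ such that, for all large $N$, all $(\beta,\rho)\in\Theta$ and all $(b',c')\in[0,M]^2$,
\[
\kappa\big(|b'-b|+|c'-c|\big)\le D_N(b',c')\le C\big(|b'-b|+|c'-c|\big).
\]
\end{lem}

Assume these lemmas for the moment. Choose a grid point $(b^\circ,c^\circ)$ whose coordinates are within $N^{-1/2}$ of $b$ and $c$. By Lemma \ref{lm:concentration} and the upper bound in Lemma \ref{lm:identification}, $\E\Psi_N(b^\circ,c^\circ)$ is bounded uniformly over $\Theta$ and large $N$. So there is $M_1$ such that, with probability at least $1-\eta/2$,
\[
\sqrt N\,\hat D_N(\hat b,\hat c)+\hat b+\hat c\le\Psi_N(b^\circ,c^\circ)\le M_1 .
\]
By Lemma \ref{lm:concentration} again, there is $M_2$ such that $\sup_{[0,M_1]^2}|\hat D_N-D_N|\le M_2/\sqrt N$ with probability at least $1-\eta/2$. When both events occur, Lemma \ref{lm:identification} gives
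\[
\kappa\big(|\hat b-b|+|\hat c-c|\big)\le D_N(\hat b,\hat c)\le\frac{M_1+M_2}{\sqrt N} .
\]
The map $(b,c)\mapsto(\sqrt{bc},\sqrt{b/c})=(\beta,\rho)$ is Lipschitz on compact subsets of $(0,\infty)^2$, and the theorem follows. \qed

\subsection{Proof of Lemma \ref{lm:transform}}

Let $\tau^i$ be the vector with entries $\tau_e\mathbf 1\{i\in e\}$. Then $W_i=\tau^i\cdot\tilde Y$ and $|\tau^i|^2=\tau\cdot\tau^i=v_i$. For $u\in\R$ define
\[
K_i(u):=e^{\beta^2T_N/2}\,\E\bigg[\frac{1}{Z_N\big(\beta,\ g+\beta(\tau-\tau^i)+u\tau^i\big)}\bigg].
\]
Completing the square in the density $p_\beta$ gives
\begin{equation}\label{eq:square}
\E e^{u\,\tau^i\cdot Y}=e^{\beta v_iu+v_iu^2/2}\,K_i(\beta+u).
\end{equation}
Take $u=\rho\lambda$, and multiply by $\E e^{\lambda\bar\rho\,\tau^i\cdot\zeta}=e^{\bar\rho^2v_i\lambda^2/2}$. Since $\beta+\rho\lambda=\rho(\lambda+c)$, this shows that $k_i(\lambda)=K_i(\rho\lambda)$ for real $\lambda$. Setting $\lambda=0$ in \eqref{eq:transform} gives $k_i(c)=1$.

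Reversing spin $i$ changes the sign of the coordinates $e\ni i$. This preserves $Z_N$, by \eqref{eq:gauge}, and it preserves the law of $g$. Hence $K_i$ is even.

The function $(y,u)\mapsto\varphi(y)/Z_N(\beta,y+\beta(\tau-\tau^i)+u\tau^i)$ is log-concave. By Pr\'ekopa's theorem \cite{prekopa}, which states that marginals of log-concave functions are log-concave, so is $K_i$. An even log-concave function is non-increasing on $[0,\infty)$.

By \eqref{eq:gradient}, the derivative of $\log Z_N$ in the direction $\tau^i$ is at most $\beta v_i$ in absolute value. Therefore $|(\log K_i)'|\le\beta v_i$, which gives $|(\log k_i)'|\le bv_i$.

It remains to prove \eqref{eq:nongaussian}. Differentiating the definition of $K_i$ at $u=\beta$ gives
\[
K_i'(\beta)=-\E\big[\tau^i\cdot\nabla\log Z_N(\beta,Y)\big]=-\beta\sum_{e\ni i}t_e\,\E\langle x_e\rangle_Y .
\]
By \eqref{eq:gauge}, $\E\langle x_e\rangle_Y=\E[X_e\langle x_e\rangle_g]=q_e(\beta)$. Hence
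\[
a_i:=-k_i'(c)=b\sum_{e\ni i}t_eq_e(\beta)\in[0,bL].
\]
Log-concavity and $k_i(c)=1$ imply $k_i(c+1)\le e^{-a_i}$, so
\[
k_i(c)-k_i(c+1)\ge1-e^{-a_i}\ge\frac{a_i}{1+bL}.
\]
Finally, $\sum_ia_i\ge b\sum_et_eq_e(\beta)\ge b\Delta_N(\beta)/\beta^2$ by Lemma \ref{lm:gauge}(3). \qed

\medskip

Lemma \ref{lm:transform} gives $k_i(\lambda+c)\le e^{bv_i|\lambda|}$ for real $\lambda$. Since $|\E e^{\lambda W_i}|\le\E e^{(\operatorname{Re}\lambda)W_i}$, it follows that
\begin{equation}\label{eq:growth}
\E\big|e^{\lambda W_i}\big|+|k_i(\lambda)|\le e^{C(1+|\lambda|^2)},\qquad\lambda\in\C,
\end{equation}
uniformly over $N$, $i$ and $\Theta$.

\subsection{Proof of Lemma \ref{lm:concentration}}

Regard $\hat R_N$ and $R_N$ as entire functions of $(b',\lambda,s)\in\C^3$. Fix this point, and write $\hat R_N=N^{-1}\sum_iA_i$, where $A_i$ is the $i$th exponential in Definition \ref{defn:estimate}. As a function of $\tilde Y$,
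\[
\frac{\partial\hat R_N}{\partial\tilde Y_e}=\frac{\lambda\tau_e}{N}\sum_{i\in e}A_i .
\]
Apply Lemma \ref{lm:gauge}(2) to the real and imaginary parts. Using the Cauchy--Schwarz inequality and \eqref{eq:L},
\[
\E|\hat R_N-R_N|^2\le\frac{|\lambda|^2}{N^2}\sum_e|e|t_e\sum_{i\in e}\E|A_i|^2\le\frac{L|\lambda|^2}{N^2}\sum_{i=1}^N\E|A_i|^2 .
\]
By \eqref{eq:growth}, this is $O(1/N)$ uniformly on compact subsets of $\C^3$.

Let $B'\subset\C^3$ be the union of the closed unit polydiscs centered at points of $B$. The mean value property of holomorphic functions gives
\[
\sup_B|\hat R_N-R_N|^2\le\pi^{-3}\int_{B'}|\hat R_N-R_N|^2 .
\]
Taking expectations completes the proof. \qed

\subsection{Proof of Lemma \ref{lm:identification}}

Write $\delta=b-b'$ and $d=c-c'$. By \eqref{eq:transform} and the evenness of $k_i$, the difference $R_N(b',\lambda-c',s)-R_N(b',-\lambda-c',s)$ equals
\begin{equation}\label{eq:G}
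G(\lambda,s):=\frac1N\sum_{i=1}^Ne^{(s-\delta c')v_i}\Big[e^{\delta\lambda v_i}k_i(\lambda+d)-e^{-\delta\lambda v_i}k_i(\lambda-d)\Big].
\end{equation}
This vanishes when $\delta=d=0$. By \eqref{eq:growth} and Cauchy's estimates, the derivatives of the $k_i$ are bounded uniformly on compact sets. This proves the upper bound.

Suppose that the lower bound fails. Then there are $N_j\to\infty$, parameters $(\beta_j,\rho_j)\in\Theta$ and points $(b'_j,c'_j)\in[0,M]^2$ such that $\epsilon_j:=|\delta_j|+|d_j|>0$, and such that the corresponding functions \eqref{eq:G} satisfy
\begin{equation}\label{eq:contradiction}
\frac{1}{\epsilon_j}\max_{\lambda,s\in\Gamma_{N_j}}|G_j(\lambda,s)|\longrightarrow0 .
\end{equation}
Passing to a subsequence, we may assume that $(b_j,c_j)\to(b,c)$ and $(b'_j,c'_j)\to(b',c')$.

\smallskip
\noindent{\it Step 1: A limiting description of the local fields.} Give the space of entire functions the topology of locally uniform convergence. Let $\cK$ be the closure of the set of all pairs $(v_i,k_i)$ that arise for some $N$, some $i$ and some parameter in $\Theta$. By \eqref{eq:growth} and Montel's theorem, $\cK$ is a compact metrizable space. Let $b_{\max}$ be the maximum of $\beta\rho$ on $\Theta$. By Lemma \ref{lm:transform}, every $(v,k)\in\cK$ has the following properties on the real line:
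\begin{equation}\label{eq:properties}
k\text{ is even},\qquad k(0)\ge1,\qquad k\text{ is non-increasing on }[0,\infty),\qquad|k'|\le b_{\max}vk .
\end{equation}
In particular, $k$ is positive on $\R$.

Along a further subsequence, the empirical measures $N_j^{-1}\sum_i\delta_{(v_i,k_i)}$ converge weakly to a probability measure $\Pi$ on $\cK$. Let $\nu$ be the law of $v$ under $\Pi$, and let $\bar k_v$ be the conditional mean of $k$ given $v$. The function $\bar k_v$ is entire and also satisfies \eqref{eq:properties}.

The smallest value of $\beta$ on $\Theta$ exceeds $\beta_*$, and $\Delta_N$ is non-decreasing. So the right side of \eqref{eq:nongaussian} is bounded away from zero, and
\[
\int\big(\bar k_v(c)-\bar k_v(c+1)\big)\,\nu(dv)>0 .
\]
Hence the set $V$ of those $v$ for which $\bar k_v$ is not constant has $\nu(V)>0$. By the last property in \eqref{eq:properties}, $v>0$ on $V$.

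We will use the following observation twice. Suppose that $F(\lambda,v)$ is entire in $\lambda$, measurable in $v\in[0,L]$, and bounded uniformly in $v$ for $\lambda$ in compact sets. Suppose also that
\[
\int e^{sv}F(\lambda,v)\,\nu(dv)=0\qquad\text{for all }\lambda,s\in[0,1].
\]
Differentiating in $s$ shows that, for each $\lambda\in[0,1]$, all moments of the signed measure $F(\lambda,v)\nu(dv)$ on $[0,L]$ vanish. So this measure is zero. Taking $\lambda$ rational and using analyticity, we conclude that $F(\cdot,v)\equiv0$ for $\nu$-almost every $v$.

\smallskip
\noindent{\it Step 2: The case $(b',c')\ne(b,c)$.} Here $(\delta_j,d_j)\to(\delta,d)\ne(0,0)$. The functions $G_j$ converge locally uniformly to
\[
\int e^{(s-\delta c')v}\Big[e^{\delta\lambda v}\,\bar k_v(\lambda+d)-e^{-\delta\lambda v}\,\bar k_v(\lambda-d)\Big]\nu(dv).
\]
The mesh of $\Gamma_{N_j}$ tends to zero, so by \eqref{eq:contradiction} this limit vanishes on $[0,1]^2$. By the observation, there is $v\in V$ such that
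\[
e^{2\delta\lambda v}\,\bar k_v(\lambda+d)=\bar k_v(\lambda-d)\qquad\text{for all }\lambda\in\R .
\]
Taking logarithms and using \eqref{eq:properties} gives $|\delta\lambda v|\le b_{\max}v|d|$ for all $\lambda$. Since $v>0$, this forces $\delta=0$. Then $d\neq0$, and $\bar k_v$ is periodic with period $2|d|$. A periodic function that is monotone on a half-line is constant. This contradicts $v\in V$.

\smallskip
\noindent{\it Step 3: The case $(b',c')=(b,c)$.} Now $\epsilon_j\to0$, and we may assume that $(\delta_j,d_j)/\epsilon_j\to(\delta,d)$ with $|\delta|+|d|=1$. Expand \eqref{eq:G} to first order in $(\delta_j,d_j)$. The remainder is $O(\epsilon_j^2)$, uniformly over $\cK$ and over $(\lambda,s)$ in compact sets. So $G_j/\epsilon_j$ converges locally uniformly to
\[
2\int e^{sv}\Big[\delta\lambda v\,\bar k_v(\lambda)+d\,\bar k_v'(\lambda)\Big]\nu(dv).
\]
As in Step 2, there is $v\in V$ for which the bracket vanishes identically. By \eqref{eq:properties}, $|\delta\lambda v|\le b_{\max}v|d|$ for all real $\lambda$, so $\delta=0$. Then $|d|=1$ and $\bar k_v'\equiv0$, which again contradicts $v\in V$. \qed

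\begin{remark}\label{remark:known}
Suppose that $\rho$ is known, that \eqref{eq:L} holds, and that $\liminf_NT_N/N>0$. Minimize $\Psi_N(\beta'\rho,\beta'/\rho)$ over the positive integer multiples $\beta'$ of $N^{-1/2}$. Along this line $\delta=\rho^2d$, so $\delta\neq0$ in both Step 2 and Step 3. In both steps the conclusion $\delta=0$ used only a set of positive $\nu$-measure on which $v>0$. Such a set exists because $\sum_iv_i\ge T_N$. Lemma \ref{lm:identification} therefore holds along the line for every $\beta>0$, and the proof of Theorem \ref{thm:upper} shows that the minimizer is $\sqrt N$-consistent.
\end{remark}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:pflower}

Let $\mu_\beta$ be the law of $\tilde Y$ under $\P_{\beta,b/\beta}$. By Lemma \ref{lm:gauge}(1), $X$ is uniform and independent of $\tilde Y$. So the total variation distance between the laws of the data at two points of the curve is the distance between the corresponding $\mu_\beta$. The main step is to bound how fast $\mu_\beta$ moves.

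\begin{lem}\label{lm:speed}
There is a constant $C$, depending only on $b$ and $\beta_1$, such that for $\beta_1\le\beta'\le\beta''$,
\[
\|\mu_{\beta'}-\mu_{\beta''}\|_{\mathrm{TV}}\le\int_{\beta'}^{\beta''}w(\beta)\,d\beta,\qquad w:=C\Big(\sqrt{\Delta_N''}+\sqrt{\Delta_N'}\Big).
\]
\end{lem}

We first deduce the theorem. The function $\Delta_N'$ is non-negative and non-decreasing. By the Cauchy--Schwarz inequality,
\[
\ell:=\int_{\beta_1}^{\beta_2}w(\beta)\,d\beta\le C\Big(\sqrt{\beta_2-\beta_1}+\beta_2-\beta_1\Big)\sqrt{\Delta_N'(\beta_2)} .
\]
Convexity gives $\Delta_N'(\beta_2)\le\Delta_N(\beta_3)/(\beta_3-\beta_2)$. Hence $\ell\le C'\sqrt{\Delta_N(\beta_3)}$, where $C'$ depends only on $b,\beta_1,\beta_2,\beta_3$.

Divide $[\beta_1,\beta_2]$ into $J=\lfloor2\ell\rfloor+1$ intervals of equal length. The integral of $w$ over one of them, say $[\beta',\beta'']$, is less than $1/2$. Put $\varepsilon=(\beta_2-\beta_1)/(2J)$. The events $\{|\tilde\beta-\beta'|<\varepsilon\}$ and $\{|\tilde\beta-\beta''|<\varepsilon\}$ are disjoint, so
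\[
\P_{\beta',b/\beta'}(|\tilde\beta-\beta'|\ge\varepsilon)+\P_{\beta'',b/\beta''}(|\tilde\beta-\beta''|\ge\varepsilon)\ge1-\|\mu_{\beta'}-\mu_{\beta''}\|_{\mathrm{TV}}\ge\frac12 .
\]
Since $J\le(2C'+1)\sqrt{1+\Delta_N(\beta_3)}$, the theorem follows. \qed

\subsection{Proof of Lemma \ref{lm:speed}}

Let $h:\R^{\cE_N}\to[0,1]$ be smooth with compact support. Define
\[
f(y):=\E h(\rho y+\bar\rho\zeta),\qquad u(\beta,\rho):=\E h(\tilde Y)=\int f(y)p_\beta(y)\,dy .
\]
It suffices to prove that $|\frac{d}{d\beta}u(\beta,b/\beta)|\le w(\beta)$. Gaussian integration by parts gives $\nabla f(y)=(\rho/\bar\rho)\,\E[\zeta\,h(\rho y+\bar\rho\zeta)]$. Hence
\begin{equation}\label{eq:smoothing}
|\nabla f|\le\rho/\bar\rho .
\end{equation}
The right side is bounded along the curve, because $\rho\le b/\beta_1<1$.

We compute the two partial derivatives of $u$, with $f$ and its derivatives evaluated at $Y$. First, $\partial_\beta\log p_\beta(Y)=H-\bar H$, and this variable has mean zero. Therefore
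\begin{equation}\label{eq:dbeta}
\partial_\beta u=\Cov(f,H)-\Cov(f,\bar H).
\end{equation}
Second, Gaussian integration by parts in $\zeta$ gives $\rho\,\partial_\rho f(y)=y\cdot\nabla f(y)-\sum_e\partial_e^2f(y)$. Integration by parts against $p_\beta$ gives
\[
\E\sum_e\partial_e^2f=\E\big[(Y-\beta\tau+\nabla\log Z_N(\beta,Y))\cdot\nabla f\big].
\]
Combining these,
\begin{equation}\label{eq:drho}
\rho\,\partial_\rho u=\beta\,\E[\tau\cdot\nabla f]-\E\big[\nabla\log Z_N(\beta,Y)\cdot\nabla f\big].
\end{equation}
Along the curve, $d\rho/d\beta=-\rho/\beta$. So \eqref{eq:dbeta} and \eqref{eq:drho} give
\begin{equation}\label{eq:three}
\frac{d}{d\beta}u(\beta,b/\beta)=\Big(\Cov(f,H)-\E[\tau\cdot\nabla f]\Big)-\Cov(f,\bar H)+\frac1\beta\,\E\big[\nabla\log Z_N(\beta,Y)\cdot\nabla f\big].
\end{equation}

By Lemma \ref{lm:gauge}(2), the bilinear form
\[
\mathcal Q(f_1,f_2):=\E[\nabla f_1\cdot\nabla f_2]-\Cov(f_1,f_2)
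\]
is positive semidefinite. The first term of \eqref{eq:three} is $-\mathcal Q(f,H)$. We have $\mathcal Q(H,H)=T_N-\Var H$, and $\mathcal Q(f,f)\le(\rho/\bar\rho)^2$ by \eqref{eq:smoothing}. By the Cauchy--Schwarz inequality for $\mathcal Q$, the first term is at most $(\rho/\bar\rho)\sqrt{T_N-\Var H}$ in absolute value.

The second term is at most $\sqrt{\Var\bar H}$ in absolute value, since $0\le f\le1$. By Lemma \ref{lm:gauge}(3), both $T_N-\Var H$ and $\Var\bar H$ are at most $\Delta_N''(\beta)$.

For the third term, \eqref{eq:gauge} and \eqref{eq:gradient} give
\[
\E|\nabla\log Z_N(\beta,Y)|^2=\beta^2\sum_et_eq_e(\beta)=\beta\Delta_N'(\beta).
\]
So this term is at most $(\rho/\bar\rho)\sqrt{\Delta_N'(\beta)/\beta}$ in absolute value. Adding the three bounds proves the lemma. \qed

\section{Proofs of Corollaries \ref{cor:threshold} and \ref{cor:sparse}}\label{sec:pfcor}

\subsection{Proof of Corollary \ref{cor:threshold}}

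Every interior point of $\Theta$ has $\rho<1$. It therefore lies on an arc $\{(\beta,b/\beta):\beta_1\le\beta\le\beta_2\}\subset\Theta$ with $b<\beta_1<\beta_2$, and the arc can be taken as short as we like. By Theorem \ref{thm:lower},
\[
\varepsilon_N(\Theta)\ge\frac{\kappa}{\sqrt{1+\Delta_N(\beta_3)}}
\]
for any fixed $\beta_3>\beta_2$. In case (1), the bound $\Delta_N(\beta_3)\le\beta_3^2LN/2$ gives the lower bound, and Theorem \ref{thm:upper} gives the upper bound. In case (2), we can choose the arc and $\beta_3$ with $\beta_3<\beta_*$. Then $\liminf_N\Delta_N(\beta_3)/N=0$, which gives the claim. \qed

\subsection{Proof of Corollary \ref{cor:sparse}}

For (1), write $\langle x_e\rangle_g=\tanh(\beta\tau_eg_e+a_e)$, where $a_e$ depends only on the other couplings. For at least one of the two signs of $g_e$, we have $|\beta\tau_eg_e+a_e|\ge\beta\tau_e|g_e|$. Also, $\tanh$ is concave on $[0,\infty)$ and $t_e\le L$. Hence
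\[
q_e(\beta)\ge\frac12\,\E\tanh^2(\beta\tau_eg_e)\ge\frac{t_e}{2L}\,\E\tanh^2(\beta\sqrt L\,g_e).
\]
By convexity, $\Delta_N(2\beta)\ge\beta\Delta_N'(\beta)=\beta^2\sum_et_eq_e(\beta)$. This is at least a positive constant times $\sum_et_e^2$. Since $\beta>0$ is arbitrary, $\beta_*=0$.

For (2), put $\beta_0=\sqrt{2N\log2/T_N}$. The function $\beta\mapsto\beta^{-1}\log\sum_xe^{\beta H_N(x)}$ is non-increasing. So for $\beta\ge\beta_0$, Jensen's inequality at $\beta_0$ gives
\[
\E\log Z_N(\beta,g)+N\log2\le\frac{\beta}{\beta_0}\Big(\frac{\beta_0^2T_N}{2}+N\log2\Big)=\beta\beta_0T_N .
\]
This rearranges to $\Delta_N(\beta)\ge T_N(\beta-\beta_0)^2/2$, which proves (2). \qed

\section{Proof of Theorem \ref{thm:pspin}}\label{sec:pfpspin}

Part (1) is a case of Theorem \ref{thm:upper}. For part (2), we compare the law of $Y$ with the Gaussian law $Q_\beta:=N(\beta\tau,I)$. By Lemma \ref{lm:gauge}(1), the density of $Q_\beta$ with respect to the law of $Y$ is
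\[
\cL_\beta(y):=e^{-\beta^2T_N/2}\,Z_N(\beta,y).
\]

\begin{lem}\label{lm:tight}
Let $0<\beta<\beta'<\beta_c$. Along any subsequence on which $\Delta_N(\beta')=o(N)$, the variables $\cL_\beta$ are bounded in probability under $Q_\beta$.
\end{lem}

To deduce the theorem, choose $\beta'$ with $\max(\beta_1,\beta_2)<\beta'<\beta_c$. By \eqref{eq:threshold} there is a subsequence as in the lemma, and we work along it. Let $b=\beta_1\rho_1=\beta_2\rho_2$. Let $Q$ be the law under which $X$ is uniform and $\tilde Y\sim N(b\tau,I)$ is independent of $X$.

For both $j=1$ and $j=2$, replacing the law of $Y$ by $Q_{\beta_j}$ in Lemma \ref{lm:gauge}(1) turns the law of $(X,\tilde Y)$ into $Q$. Hence, for every function $\psi$ of the data with values in $[0,1]$, and every $M>0$,
\[
\E_Q\psi\le M\,\E_{\beta_j,\rho_j}\psi+Q_{\beta_j}(\cL_{\beta_j}>M).
\]
Suppose that $\E_{\beta_1,\rho_1}\psi_N\to0$ and $\E_{\beta_2,\rho_2}(1-\psi_N)\to0$. By Lemma \ref{lm:tight}, both $\E_Q\psi_N$ and $\E_Q(1-\psi_N)$ tend to zero, which is impossible.

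Finally, every non-empty open set of parameters contains two points with the same product $\beta\rho$ and different values of $\beta$. A consistent estimate would give a consistent test between them. \qed

\subsection{Proof of Lemma \ref{lm:tight}}

Write $\bar x=N^{-1}\sum_ix_i$. The number of $p$-tuples with a repeated index is $O(N^{p-1})$. So \eqref{eq:pspin} gives
\begin{equation}\label{eq:xi}
\sum_et_ex_e=N\xi(\bar x)+O(1),
\end{equation}
uniformly in $x$. In particular, $T_N=O(N)$. Put $\Phi_N(\beta)=\E_{Q_\beta}\log\cL_\beta$.

\smallskip
\noindent{\it Step 1: We have $\Phi_N(\beta')=o(N)$.} By \eqref{eq:gradient}, the function $\log\cL_{\beta'}$ is $\beta'\sqrt{T_N}$-Lipschitz. By \eqref{eq:gauge}, at inverse temperature $\beta'$ we have $\cL_{\beta'}(Y)=\cL_{\beta'}(g)$. The Gaussian concentration inequality then gives
\[
\log\cL_{\beta'}(Y)=-\Delta_N(\beta')+O_P(\sqrt N)=o_P(N).
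\]
So for fixed $\epsilon>0$ and large $N$,
\[
Q_{\beta'}(\log\cL_{\beta'}\le\epsilon N)\ge\E\Big[\cL_{\beta'}(Y)\,\mathbf 1\big\{|\log\cL_{\beta'}(Y)|\le\epsilon N\big\}\Big]\ge\tfrac12e^{-\epsilon N}.
\]
Gaussian concentration under $Q_{\beta'}$ bounds the left side by
\[
\exp\Big\{-\frac{(\Phi_N(\beta')-\epsilon N)_+^2}{2\beta'^2T_N}\Big\}.
\]
Therefore $\limsup_N\Phi_N(\beta')/N\le\epsilon+C\sqrt\epsilon$ for every $\epsilon>0$. Since $\Phi_N$ is a relative entropy, it is non-negative, and the claim follows.

\smallskip
\noindent{\it Step 2: We have $\E_{Q_\beta}\langle\xi(\bar x)\rangle\to0$.} Let $U$ be uniform on $\cC_N$ and independent of $g$, and put $y'=g+\beta(\tau\circ U)$. The conditional law of $U$ given $y'$ is the Gibbs measure with couplings $y'$. Also, $y'\circ U$ has law $Q_\beta$. By \eqref{eq:gauge},
\[
r_e(\beta):=\E_{Q_\beta}\langle x_e\rangle=\E\big[U_e\,\E(U_e\mid y')\big]=\E\big[\E(U_e\mid y')^2\big]=\E_{Q_\beta}\langle x_e\rangle^2 .
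\]
This is non-negative. It is also non-decreasing in $\beta$, because the observation $y'$ at a smaller value of $\beta$ can be obtained from the one at a larger value by rescaling and adding independent noise.

Differentiate $\Phi_N(\beta)=\E\log Z_N(\beta,g+\beta\tau)-\beta^2T_N/2$ and integrate by parts in $g$. This gives
\[
\Phi_N'(\beta)=\beta\sum_et_e\Big(2\E_{Q_\beta}\langle x_e\rangle-\E_{Q_\beta}\langle x_e\rangle^2\Big)=\beta\sum_et_er_e(\beta).
\]
Hence
\[
0\le\frac{\beta'^2-\beta^2}{2}\sum_et_er_e(\beta)\le\Phi_N(\beta')=o(N),
\]
and the claim follows from \eqref{eq:xi}.

\smallskip
\noindent{\it Step 3: We have $\beta^2\xi''(0)<1$.} We may assume $\xi''(0)>0$. Apply Jensen's inequality to the couplings with $|e|\ge3$, keeping the others fixed. This shows that $\Delta_N(\beta)$ is at least the gap of the model with only the pair couplings. That model is the SK model at inverse temperature $\beta\sqrt{\xi''(0)}$, and its gap is of order $N$ when this number exceeds $1$ \cite{comets}. Thus $\beta_c^2\xi''(0)\le1$, and the claim follows from $\beta<\beta_c$.

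\smallskip
\noindent{\it Step 4: Conclusion.} For $A\subset[-1,1]$, let $\cL_\beta(A)$ be the contribution to $\cL_\beta$ of the configurations with $\bar x\in A$. The Gibbs probability of $\{\bar x\in A\}$ is $\cL_\beta(A)/\cL_\beta$. With $U$ uniform on $\cC_N$, \eqref{eq:xi} gives
\begin{equation}\label{eq:restricted}
\E_{Q_\beta}\cL_\beta(A)\le C\,\E\Big[e^{\beta^2N\xi(\bar U)}\,\mathbf 1\{\bar U\in A\}\Big].
\end{equation}
Since $\E_{Q_\beta}[1/\cL_\beta]=1$, we also have $Q_\beta(\cL_\beta\le u)\le u$ for all $u>0$.

For $\epsilon\in(0,1)$ let
\[
A_\epsilon=\big\{r\in[-1,1]:\ |r|>\epsilon,\ \beta^2\xi(r)\le\epsilon^2/4\big\}.
\]
By \eqref{eq:restricted} and Hoeffding's inequality, $\E_{Q_\beta}\cL_\beta(A_\epsilon)\le2Ce^{-N\epsilon^2/4}$. So the Gibbs probability of $\{\bar x\in A_\epsilon\}$ tends to zero in $Q_\beta$-probability.

The set where $\xi<0$ is contained in $A_\epsilon\cup[-\epsilon,\epsilon]$, and $|\xi|\le\xi(1)\epsilon^2$ on $[-\epsilon,\epsilon]$. Since $\epsilon$ is arbitrary, the negative part of $\xi(\bar x)$ tends to zero in mean. By Step 2, it follows that $\E_{Q_\beta}\langle|\xi(\bar x)|\rangle\to0$.

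By Step 3, we can now fix $\epsilon,\eta\in(0,1)$ such that $\beta^2\xi(r)\le(1-\eta)r^2/2$ for $|r|\le\epsilon$. Outside $A_\epsilon\cup[-\epsilon,\epsilon]$ we have $\beta^2\xi>\epsilon^2/4$. By Markov's inequality, the Gibbs probability of that region also tends to zero. Hence $\cL_\beta\le2\cL_\beta([-\epsilon,\epsilon])$ with $Q_\beta$-probability tending to one.

Let $\chi$ be a standard Gaussian variable independent of $U$. By \eqref{eq:restricted} and the inequality $\cosh u\le e^{u^2/2}$,
\[
\E_{Q_\beta}\cL_\beta([-\epsilon,\epsilon])\le C\,\E e^{(1-\eta)N\bar U^2/2}=C\,\E e^{\sqrt{(1-\eta)N}\,\bar U\chi}\le C\,\E e^{(1-\eta)\chi^2/2}=\frac{C}{\sqrt\eta}.
\]
Thus $\cL_\beta$ is bounded in probability. \qed

\appendix

\section{The Gauge Representation}\label{sec:gauge}

Here we prove Lemma \ref{lm:gauge}.

\smallskip
\noindent{\it Proof of} (1). The joint density of $(g,X)$ at $(y,x)$ is
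\[
2^{-N}\varphi(y)\,\frac{e^{\beta\tau\cdot(y\circ x)}}{Z_N(\beta,y)} .
\]
For fixed $x$, the map $y\mapsto y\circ x$ is an involution that preserves Lebesgue measure, $\varphi$ and $Z_N$. So the joint density of $(Y,X)$ is $2^{-N}p_\beta(y)$. Given $(g,X)$, the vector $\zeta=z\circ X$ is standard Gaussian. Finally, $\tilde Y=\rho Y+\bar\rho\zeta$ by \eqref{noise}.

\smallskip
\noindent{\it Proof of} (2). We use the following case of the Brascamp--Lieb inequality \cite[Theorem 4.1]{bl}. If a probability density on Euclidean space is $e^{-\phi}$, with $\phi$ twice continuously differentiable and $\nabla^2\phi\succeq I$, then $\Var f\le\E|\nabla f|^2$ for every $C^1$ function $f$ of finite variance.

Since $\log Z_N(\beta,\cdot)$ is convex, this applies to $Y$ and to the pair $(Y,\zeta)$. The gradient of $(y,\zeta)\mapsto f(\rho y+\bar\rho\zeta)$ has squared norm $(\rho^2+\bar\rho^2)|\nabla f|^2=|\nabla f|^2$. This gives the inequality for $\tilde Y$.

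\smallskip
\noindent{\it Proof of} (3). Let $F(\beta)=\E\log Z_N(\beta,g)$. Gaussian integration by parts gives
\[
F'(\beta)=\sum_e\tau_e\,\E[g_e\langle x_e\rangle_g]=\beta\sum_et_e(1-q_e(\beta)),
\]
which is the formula for $\Delta_N'$.

Next, $H=H_N(X)$. By \eqref{eq:gauge}, $\bar H=\partial_\beta\log Z_N(\beta,g)=\E(H\mid g)$. Hence
\[
F''(\beta)=\E\Var(H\mid g)=\Var H-\Var\bar H,
\]
which is the formula for $\Delta_N''$. Part (2) gives $\Var H\le|\tau|^2=T_N$. So $\Delta_N$ is convex and non-decreasing. Since $\Delta_N(0)=0$, convexity gives
\[
\Delta_N(\beta)\le\beta\Delta_N'(\beta)=\beta^2\sum_et_eq_e(\beta). \qed
\]

\end{document}
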